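\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}

\title{Minimax Rates and the Exact Threshold for Efficient Estimation of Smooth Functions of Covariance Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ independent observations are drawn from a centered Gaussian distribution in a Hilbert space, with covariance $\Sigma$ of norm at most $1$ and effective rank at most $r$. We determine the minimax error of estimation of $\langle f(\Sigma),B\rangle$ for a worst-case function $f$ of H\"older smoothness $s$. For all $n$, $r$, $s>0$ and every $B$ of rank at most $r$, it is of the order
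\[
\frac{\|B\|_2}{\sqrt n}+\|B\|_1\biggl(\frac{\log(1+\sqrt{r/n})}{\log(1+r)}\biggr)^s .
\]
For $r\le n$, the second term is smaller by a factor $\log^s(1+r)$ than the rate that is optimal for general smooth functionals. For $s>1$ and $\|B\|_1\le1$, asymptotically efficient estimation is possible for all such $f$ if and only if $r=o(n^{1-1/s}\log^2n)$, and the efficient estimator need not know $s$, $r$ or $\|\Sigma\|$. For holomorphic $f$, the condition $r=o(n)$ suffices. The upper bounds are based on a bootstrap with complex multipliers that removes the bias of polynomials exactly. The lower bounds are based on moment matching, one eigenvalue at a time.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent with distribution $N(0;\Sigma)$ in a real separable Hilbert space $\HH$, which may depend on $n$. Given $f:\R\to\R$ and a self-adjoint nuclear operator $B$, the quantity to be estimated is
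\[
\vartheta(\Sigma):=\langle f(\Sigma),B\rangle=\tr(f(\Sigma)B).
\]
Examples include the entries of $f(\Sigma)$ and, in finite dimensions, its trace.

Koltchinskii \cite[Theorem 3]{K21} constructed asymptotically efficient estimators of $\vartheta(\Sigma)$ for $\|B\|_1\le1$ under three assumptions: $\dim\HH\le n^\alpha$ with $\alpha<1$; the spectrum of $\Sigma$ is bounded and separated from zero; and $f$ belongs to the Besov space $B^s_{\infty,1}(\R)$ with $s>1/(1-\alpha)$. He left open whether this threshold is sharp. We find the exact threshold and the minimax rate on both sides of it. Both contain a logarithmic factor that is absent from the theory of general smooth functionals.

We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, nuclear and Hilbert--Schmidt norms, $\|\cdot\|_{L_q}$ for norms of random variables, and $P_L$ for the orthogonal projection onto $L$. Operators are extended to the complexification of $\HH$ when needed. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants, unless a subscript says otherwise. For $s=k+\beta$ with integer $k\ge0$ and $\beta\in(0,1]$, the norm $\|f\|_{C^s}$ is the maximum of the uniform norms of $f,\dots,f^{(k)}$ on $\R$ and the $\beta$-H\"older constant of $f^{(k)}$. Recall that $C^{s'}\subset B^s_{\infty,1}\subset C^s$ for $s'>s$.

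\subsection{Sample covariance and effective rank}

Let $\hat\Sigma:=n^{-1}\sum_jX_j\otimes X_j$. For $r,a\ge1$, put
\[
\G(r;a):=\{\Sigma:\ \|\Sigma\|\le a,\ \tr\Sigma\le ar\}.
\]
This class contains all covariances with $\|\Sigma\|\le a$ whose effective rank $\tr(\Sigma)/\|\Sigma\|$ is at most $r$. Throughout,
\[
\delta:=\sqrt{r/n},\qquad \Lambda:=\log(1+\delta),\qquad \eps=\eps_{n,r}:=\frac{\Lambda}{\log(1+r)}.
\]
Thus $\eps\asymp\sqrt{r/n}/\log(1+r)$ for $r\le n$, and $\eps\asymp\log(1+r/n)/\log(1+r)$ for $r\ge n$. By concavity of the logarithm,
\begin{equation}\label{elem}
\frac1{2\sqrt n}\le\eps\le 1,\qquad (\delta\wedge1)\log2\le\Lambda\le\delta\le\Lambda e^\Lambda .
\end{equation}
We use the bound of Koltchinskii and Lounici \cite{KL} in the following form (see also \cite[Section 1.1]{K21}): for $\Sigma\in\G(r;1)$ and $q\ge1$,
\begin{equation}\label{KL}
\bigl\|\,\|\hat\Sigma-\Sigma\|\,\bigr\|_{L_q}\lesssim\delta+\delta^2+\sqrt{q/n}+q/n .
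\end{equation}

Write $\Sigma=\sum_\lambda\lambda P_\lambda$, the kernel included. For differentiable $f$, let $f^{[1]}$ be its divided difference and define
\begin{gather*}
Df(\Sigma;B):=\sum_{\lambda,\mu}f^{[1]}(\lambda,\mu)P_\lambda BP_\mu,\qquad
\LL_f:=\langle\hat\Sigma-\Sigma,Df(\Sigma;B)\rangle,\\
\sigma_f(\Sigma;B):=\sqrt2\,\|\Sigma^{1/2}Df(\Sigma;B)\Sigma^{1/2}\|_2\le\sqrt2\,\|\Sigma\|\,\|B\|_2\sup_{[0,\|\Sigma\|]}|f'| .
\end{gather*}
The variable $\LL_f$ has the law of $n^{-1}\sum_{j\le n}\sum_k\mu_k(Z_{jk}^2-1)$, where the $Z_{jk}$ are independent standard normal and $2\sum_k\mu_k^2=\sigma_f^2$. The Bernstein and Berry--Esseen inequalities therefore give, for $2\le q\le n$,
\begin{equation}\label{lin}
\|\LL_f\|_{L_q}\lesssim\sigma_f\sqrt{q/n},\qquad
\sup_x\bigl|\Prob\{\sqrt n\LL_f\le x\sigma_f\}-\Phi(x)\bigr|\lesssim n^{-1/2},
\end{equation}
where $\Phi$ is the standard normal distribution function and $\sigma_f>0$ in the second bound. By \cite[Theorem 4]{K21}, the variance $\sigma_f^2$ cannot be improved in the asymptotic minimax sense. Estimators that attain it are called efficient.

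\subsection{Overview of main results}

For each $s>0$, fix $f_s\in C^s$ such that $f_s(x)=(x-1/2)_+^s$ on $[0,1]$.

\begin{theorem}\label{th:rate}
Let $s>0$, $n\ge1$, $1\le r\le\dim\HH$ and ${\rm rank}(B)\le r$. Then
\[
\sup_{\|f\|_{C^s}\le1}\ \inf_T\ \sup_{\Sigma\in\G(r;1)}\|T-\langle f(\Sigma),B\rangle\|_{L_2}
\ \asymp_s\ \frac{\|B\|_2}{\sqrt n}+\|B\|_1\,\eps_{n,r}^s ,
\]
where the infimum is over all estimators. The upper bound holds for all $r\ge1$ and all nuclear $B$. The lower bound holds for the single function $f_s/\|f_s\|_{C^s}$, even if $\Sigma$ is known to have rank $\lfloor r\rfloor$ and nonzero eigenvalues in $[1/4,7/8]$.
\end{theorem}

For a unit vector $u$ and $r\le n$, the rate for $\langle f(\Sigma)u,u\rangle$ is thus
\[
\frac1{\sqrt n}+\biggl(\frac1{\log(1+r)}\sqrt{\frac rn}\biggr)^s .
\]
Consistent estimation is possible exactly when $r\le n^{1+o(1)}$. For $\tr f(\Sigma)$ in dimension $d$, the rate is $\sqrt{d/n}+d\,\eps_{n,d}^s$.

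The next theorem locates the boundary of efficient estimation.

\begin{theorem}\label{th:eff}
Let $s>1$ and $r_n\ge1$. Consider the condition
\begin{equation}\label{thr}
r_n=o\bigl(n^{1-1/s}\log^2n\bigr).
\end{equation}
{\rm (i)} There is an estimator $\check T$, depending only on the sample, $f$ and $B$, with the following property. Suppose that \eqref{thr} holds, and let $a\ge1$, $\sigma_0>0$ and $f\in C^s$. Then, uniformly over $\Sigma\in\G(r_n;a)$ and $\|B\|_1\le1$ with $\sigma_f(\Sigma;B)\ge\sigma_0$,
\begin{gather}
\sup_x\biggl|\Prob_\Sigma\biggl\{\frac{\sqrt n(\check T-\vartheta(\Sigma))}{\sigma_f(\Sigma;B)}\le x\biggr\}-\Phi(x)\biggr|\to0,\label{normal}\\
\E_\Sigma\,\ell\biggl(\frac{\sqrt n(\check T-\vartheta(\Sigma))}{\sigma_f(\Sigma;B)}\biggr)\to\int\ell\,d\Phi\label{loss}
\end{gather}
for every continuous $\ell$ such that $|\ell(x)|\le c_1e^{c_2|x|}$ for some $c_1,c_2$.

{\rm (ii)} Suppose that $r_n\le\dim\HH$ and that \eqref{thr} fails. Then, for $f=f_s$, $a=1$ and some $\sigma_0=\sigma_0(s)>0$, no estimator satisfies \eqref{normal} uniformly over this class.
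\end{theorem}

Part (i) contains the conclusions of \cite[Theorem 3]{K21}, for a different estimator and under weaker assumptions on $f$, on $\Sigma$ and on the dimension. The proof of part (ii) uses only covariances with nonzero eigenvalues in $[1/4,3/4]$, so it also applies in the setting of that theorem. In particular, for $\dim\HH=\lfloor n^\alpha\rfloor$, efficiency for all $f\in B^s_{\infty,1}$ holds if and only if $s\ge1/(1-\alpha)$, with equality allowed.

The last result covers the case of infinite smoothness.

\begin{theorem}\label{th:hol}
Let $\mathcal K\subset[0,1]$ be compact. Let $f$ be holomorphic in a complex neighborhood of $\mathcal K$ and real on the real axis. There are constants $c,C>0$ depending on $f,\mathcal K$, and an estimator $T$ not depending on $r$, such that
\[
\|T-\vartheta(\Sigma)-\LL_f\|_{L_2}\le C\Bigl(\|B\|_2\frac{\sqrt r}{n}+\|B\|_1e^{-c\sqrt n}\Bigr)
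\]
whenever $1\le r\le cn$, $\Sigma\in\G(r;1)$ and the spectrum of $\Sigma$ lies in $\mathcal K$.
\end{theorem}

By \eqref{lin}, this estimator is asymptotically normal and efficient for quadratic loss if $r=o(n)$, $\|B\|_1\le1$ and $\sigma_f\ge\sigma_0$. The theorem applies to precision matrices. Taking $f$ locally constant, it also applies to spectral projections of any rank, provided that intervals separating the relevant eigenvalues from the rest are known.

The construction behind the upper bounds is short. We reweight the sample with bounded complex multipliers and obtain a non-self-adjoint operator $\tilde\Sigma$ with $\E\tilde\Sigma^k=\Sigma^k$ for all $k\le n$. Then we approximate $f$ by a polynomial $p$ of degree $N$ and average $\langle p(\tilde\Sigma),B\rangle$ over the multipliers. Leaving the self-adjoint operators inflates $p$ by a factor of order $e^{CN\Lambda}$. Gaussian concentration, on the other hand, gains a factor $r^{-1/2}$ over operator norm bounds. One can therefore afford $N\Lambda\asymp\log(1+r)$, that is, $N\asymp1/\eps$.

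\begin{remark}
Theorem \ref{th:rate} concerns the worst $f$ in a H\"older ball, and an individual function may be easier. We do not determine the rate when ${\rm rank}(B)$ is much larger than $r$, and we do not treat non-nuclear $B$.
\end{remark}

\subsection{Related results}

The results of \cite{K21} were extended to general H\"older functionals of $\Sigma$ by Koltchinskii and Zhilova \cite{KZ}, and to classes defined by the effective rank by Koltchinskii \cite{K25}. The latter paper is the closest earlier work. It shows that the minimax rate over all $C^s$ functionals is $n^{-1/2}+(r/n)^{s/2}$, and it obtains efficiency for $r\lesssim n^\alpha$ and $s>1/(1-\alpha)$. To our knowledge, this has also been the best available bound for $\langle f(\Sigma),B\rangle$. The lower bound in \cite{K25} is a supremum over all functionals, so it does not conflict with Theorem \ref{th:rate}.

For trace functionals, \cite{K24} gives an upper bound with bias term $r(r/n)^{s/2}$ for integer $s\ge3$, in infinite dimensions as well. Chang and Kuchibhotla \cite{CK} use $U$-statistics of growing order. Under moment assumptions alone, they obtain asymptotic normality for precision matrix functionals when $d\log^2(en)=o(n)$. For linear forms of eigenvectors of simple eigenvalues, efficiency under $r=o(n)$ was proved in \cite{KLN}. As noted in \cite{K25}, it was not known how to extend that method to multiple eigenvalues.

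Unbiased estimation of a best polynomial approximation, with a matching lower bound from priors having equal moments, goes back to Lepski, Nemirovski and Spokoiny \cite{LNS} and Cai and Low \cite{CL}. Kong and Valiant \cite{KV} estimated $\tr\Sigma^k$ without bias by summing over increasing sequences of sample indices. Our estimator is the fully symmetrized version of such sums. Its multiplier representation is akin to Stefanski's use of imaginary noise \cite{St} and to Glynn's formula for the permanent \cite{Gl}. A logarithmic gain of the same kind was recently found in a different model, that of estimating the spectrum of a quantum state: see \cite{PSTW,BST} for moment-based upper bounds and \cite{FOW,Wa} for lower bounds. We do not use those results.

\section{Analysis and operator theory preliminaries}

We need the classical Bernstein inequality (see \cite[Theorem 5.5.7]{Ra}). If $v$ is a complex polynomial of degree at most $m$ and $|v|\le1$ on $[-1,1]$, then
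\begin{equation}\label{BW}
|v(z)|\le\bigl(|z|+\sqrt{|z|^2+1}\bigr)^m\le(1+2|z|)^m,\qquad z\in\mathbb C .
\end{equation}
For a polynomial $u$, let $D^ku(A)$ be the $k$-th derivative of the map $A\mapsto u(A)$ on all bounded complex operators. Its norm is taken with respect to the operator norm. The proof of the next lemma adapts a device of Aleksandrov and Peller \cite{AP}, also used in \cite[Section 2]{K21}.

\begin{lemma}\label{lem:poly}
Let $u$ have degree at most $m$, $m\ge1$, and let $|u|\le1$ on $[-2,2]$. Let $A$ be self-adjoint with $\|A\|\le1$, and let $H$ be any bounded operator. Then, for $k\ge0$,
\[
\|D^ku(A+H)\|\le e^{8k}m^k(1+4\|H\|)^{2m}.
\]
In particular, $|u^{(k)}|\le e^{8k}m^k$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $h=\|H\|>0$. Write $H=H_1+iH_2$ with $H_1,H_2$ self-adjoint of norm at most $h$. The polynomial $F(z_1,z_2)=u(A+z_1H_1/h+z_2H_2/h)$ has degree at most $m$ in each variable. By the spectral theorem, $\|F\|\le1$ on $[-1/2,1/2]^2$. Apply \eqref{BW} to the matrix elements of $F$ in each variable in turn. This gives $\|u(A+H)\|=\|F(h,ih)\|\le(1+4h)^{2m}$, which is the case $k=0$.

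For $\|E_l\|\le1$, apply Cauchy's estimate to $u(A+H+\sum_{l\le k}z_lE_l)$ on the polydisc $|z_l|\le1/m$. The mixed derivative at $0$ is bounded by $m^k(1+4h+4k/m)^{2m}\le e^{8k}m^k(1+4h)^{2m}$.
\end{proof}

\begin{lemma}\label{lem:HS}
Let $p$ be a polynomial, let $A,A'$ be bounded operators, and put $\Psi=Dp(A')-Dp(A)$. Then $\tr(\Psi(E)B)=\tr(E\Psi(B))$ for bounded $E$, and $\|\Psi(B)\|_2\le\|\Psi\|\,\|B\|_2$.
\end{lemma}

\begin{proof}
For $p(x)=x^k$ we have $Dp(A)(E)=\sum_{l<k}A^lEA^{k-1-l}$, so the identity follows from cyclicity of the trace. By duality, $\Psi$ has norm at most $\|\Psi\|$ on the nuclear operators. Interpolation between Schatten classes \cite[Chapter 2]{Si} gives the same bound on the Hilbert--Schmidt operators.
\end{proof}

Let $E_m(f;I)$ be the error of best uniform approximation of $f$ on $I$ by polynomials of degree at most $m$. Let $p_m$ be the best approximant on $[-2,2]$. Jackson's theorem \cite[Chapter 7]{DL} states that $E_m(f;[-2,2])\lesssim_s m^{-s}\|f\|_{C^s}$. For $m$ a power of $2$, put $u_1=p_1$ and $u_m=p_m-p_{m/2}$. If $\|f\|_{C^s}\le1$ and $N$ is a power of $2$, then
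\begin{equation}\label{dyadic}
p_N=\sum_{m\le N}u_m,\qquad \sup_{[-2,2]}|u_m|\lesssim_s m^{-s}.
\end{equation}
Here and below, sums over $m$ run over powers of $2$.

\begin{lemma}\label{lem:der}
Let $\|f\|_{C^s}\le1$ and let $N$ be a power of $2$.

{\rm (a)} For an integer $k>s$, $\sup_{[-1,1]}|p_N^{(k)}|\lesssim_{s,k}N^{k-s}$.

{\rm (b)} For $s>1$, $\sup_{[0,1]}|p_N'-f'|\lesssim_sN^{1-s}$.

{\rm (c)} For $s\le1$, $\sup_{[0,1]}|p_N'|\lesssim_sN^{1-s}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poly}, $|u_m^{(k)}|\lesssim_{s,k}m^{k-s}$ on $[-1,1]$. Summing over $m\le N$ gives (a), and summing over $m>N$ with $k=1$ gives (b). For (c), use
\[
|p_N'(x)|\le N|p_N(x)-p_N(x-1/N)|+N^{-1}\sup_{[-1,1]}|p_N''|
\]
together with (a), Jackson's theorem and the H\"older condition on $f$.
\end{proof}

The following bound is classical. We include its short proof.

\begin{lemma}\label{lem:xplus}
For $K\ge1$ and $\kappa>0$, $E_K(x_+^s;[-\kappa,\kappa])\gtrsim_s(\kappa/K)^s$.
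\end{lemma}

\begin{proof}
By homogeneity and monotonicity, we may take $\kappa=2$ and $K$ a power of $2$. Let $k=\lfloor s\rfloor+1$ and $0<t\le1/k$. The $k$-th difference of $x_+^s$ at the nodes $-(k-1)t,\dots,0,t$ equals $t^s$. Comparing it with the $k$-th difference of the best approximant and using Lemma \ref{lem:der}(a), we get $t^s\le2^kE_K+C_st^kK^{k-s}$. Now take $t=c_s/K$ with $c_s$ small enough.
\end{proof}

\section{Complex multipliers and bias reduction}

Let $\phi_1,\dots,\phi_n$ have density $(1+\cos\phi)/(2\pi)$ on $[-\pi,\pi]$, and let $\zeta$ have the gamma distribution with shape $n+1$ and scale $1$. These variables are independent of each other and of the sample, and $\E^*$ denotes expectation over them. Put
\[
\omega_j:=2e^{i\phi_j},\qquad\tau:=\frac n\zeta,\qquad
\tilde\Sigma:=\frac\tau n\sum_{j=1}^n\omega_j\,X_j\otimes X_j .
\]
With $(n)_k:=n!/(n-k)!$, direct integration gives
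\[
\E\omega_j=1,\qquad\E\omega_j^l=0\quad(l\ge2),\qquad\E\tau^k=n^k/(n)_k\quad(0\le k\le n).
\]
In the expansion of $\tilde\Sigma^k$, every term with a repeated index thus has conditional mean zero. Hence, for $1\le k\le n$,
\[
\E^*\tilde\Sigma^k=\frac1{(n)_k}\sum_{j_1,\dots,j_k\ {\rm distinct}}(X_{j_1}\otimes X_{j_1})\cdots(X_{j_k}\otimes X_{j_k}).
\]
In particular, $\E^*\tilde\Sigma=\hat\Sigma$ and $\E\tilde\Sigma^k=\Sigma^k$. So for every real polynomial $p$ of degree at most $n$, the real statistic
\[
U_p:=\E^*\langle p(\tilde\Sigma),B\rangle
\]
is an unbiased estimator of $\langle p(\Sigma),B\rangle$. We next bound $h:=\|\tilde\Sigma-\Sigma\|$.

\begin{lemma}\label{lem:h}
Let $\Sigma\in\G(r;1)$ and $1\le q\le n/8$. Then $\|\tau\|_{L_{2q}}\le2$ and
\begin{equation}\label{hq}
\|h\|_{L_q}\lesssim\delta+\delta^2+\sqrt{q/n}.
\end{equation}
If $m\ge1$ is an integer and $2mq\le n/8$, then, with an absolute constant $C$,
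\begin{equation}\label{hexp}
\|(1+4h)^{2m}\|_{L_q}\lesssim\exp\bigl(Cm\Lambda+Cqm^2/n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $k=\lceil2q\rceil$, we have $\|\tau\|_{L_k}\le n/(n-k+1)\le2$. Put $Y_j=X_j\otimes X_j-\Sigma$. Then
\[
\tilde\Sigma-\Sigma=\tau\Bigl[\frac1n\sum_j\omega_jY_j+\Bigl(\frac1n\sum_j\omega_j-\frac\zeta n\Bigr)\Sigma\Bigr].
\]
The scalar in parentheses has $L_{2q}$-norm $\lesssim\sqrt{q/n}$, by the inequalities of Hoeffding and Bernstein.

For the first sum, note that the $L_{2q}$-norm of $\|\sum_jc_jY_j\|$ is a convex function of $c\in[0,1]^n$. Its maximum is attained at a vertex, and by Jensen's inequality at $c=(1,\dots,1)$. Split $\omega_j$ into the positive and negative parts of its real and imaginary parts. Conditionally on $\omega$, the $L_{2q}$-norm of $\|n^{-1}\sum_j\omega_jY_j\|$ is then at most $8$ times that of $\|\hat\Sigma-\Sigma\|$. Now \eqref{hq} follows from \eqref{KL} and H\"older's inequality.

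By the binomial formula and \eqref{hq},
\[
\|(1+4h)^{2m}\|_{L_q}\le1+\sum_{k=1}^{2m}\binom{2m}k4^k\|h\|_{L_{kq}}^k
\le(1+C\delta+C\delta^2)^{2m}+\sum_{k\ge1}\frac{k^{k/2}}{k!}\bigl(Cm\sqrt{q/n}\bigr)^k .
\]
The first term is at most $e^{C'm\Lambda}$. For the second, use $k^k\le e^kk!$ and the bound $\sum_kx^k/\sqrt{k!}\le\sqrt2\,e^{x^2}$, which follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Concentration bounds for the remainder}

For a real polynomial $p$ of degree at most $n$, define
\[
R_p:=U_p-\langle p(\Sigma),B\rangle-\LL_p,\qquad
\Gamma_p:=\|Dp(\tilde\Sigma)-Dp(\Sigma)\| .
\]

\begin{lemma}\label{lem:rem}
For $\Sigma\in\G(r;1)$ and $2\le q\le n/32$,
\[
\|R_p\|_{L_q}\lesssim(1+\delta)\sqrt{q/n}\;\|B\|_2\,\|\Gamma_p\|_{L_{2q}} .
\]
\end{lemma}

\begin{proof}
Since $\E^*\tilde\Sigma=\hat\Sigma$, we have $R_p=\E^*S$, where
\[
S:=\bigl\langle p(\tilde\Sigma)-p(\Sigma)-Dp(\Sigma)(\tilde\Sigma-\Sigma),B\bigr\rangle .
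\]
Also, $\E R_p=0$. Put $G=(Dp(\tilde\Sigma)-Dp(\Sigma))(B)$. By Lemma \ref{lem:HS}, $\|G\|_2\le\Gamma_p\|B\|_2$, and the derivative of $S$ with respect to $(X_1,\dots,X_n)$ in the direction $(y_1,\dots,y_n)$ is
\[
\frac\tau n\sum_j\omega_j\tr\bigl(G(y_j\otimes X_j+X_j\otimes y_j)\bigr).
\]
We have $\sum_j\|GX_j\|^2=n\tr(G\hat\Sigma G^*)\le n\|\hat\Sigma\|\|G\|_2^2$, and the same holds for $G^*$. Since $R_p$ is a polynomial in the sample, we may differentiate under $\E^*$. Its gradient in $\HH^n$ therefore satisfies
\[
\|\nabla R_p\|\le4n^{-1/2}\|B\|_2\,\E^*\bigl(\tau\|\hat\Sigma\|^{1/2}\Gamma_p\bigr).
\]
The Maurey--Pisier inequality \cite[Theorem 2.2]{Pi} states that $\|F(X)-\E F(X)\|_{L_q}\le\frac\pi2\|\langle\nabla F(X),X'\rangle\|_{L_q}$ for a centered Gaussian vector $X$ and an independent copy $X'$. As $\|\Sigma\|\le1$, it gives $\|R_p\|_{L_q}\lesssim\sqrt q\,\|\,\|\nabla R_p\|\,\|_{L_q}$. To finish, apply the inequalities of Jensen and H\"older. Here $\|\tau\|_{L_{4q}}\le2$, and $\|\,\|\hat\Sigma\|^{1/2}\|_{L_{4q}}\lesssim1+\delta$ by \eqref{KL}.
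\end{proof}

We can now define the basic estimator. Let $c_0\le1/256$ be an absolute constant, to be fixed in the next proof. If $\eps>c_0$, put $T_r:=0$. Otherwise let $N$ be the largest power of $2$ not exceeding $c_0/\eps$, and put
\[
T_r:=U_{p_N}.
\]
By \eqref{elem}, $N\le2c_0\sqrt n$. Note that $T_r$ does not depend on $s$.

\begin{proposition}\label{prop:up}
Let $\|f\|_{C^s}\le1$, $\eps\le c_0$ and $\Sigma\in\G(r;1)$. Suppose that
\[
2\le q\le2\vee\frac{r\wedge n}{\log(1+r)} .
\]
Then
\begin{equation}\label{Rbound}
\|R_{p_N}\|_{L_q}\lesssim_s\sqrt q\,\|B\|_2\Bigl(\eps^s+\frac{(\delta\wedge1)^{1/2}}{\sqrt n}\Bigr).
\end{equation}
If $s>1$ and $\gamma:=(s-1)\wedge\frac12$, then also
\begin{equation}\label{linearize}
\|T_r-\vartheta(\Sigma)-\LL_f\|_{L_q}\lesssim_s\sqrt q\,\Bigl(\|B\|_1\eps^s+\|B\|_2\frac{(\delta\wedge1)^\gamma}{\sqrt n}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
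\emph{Step 1.} We first check the range of $q$. Clearly $q\le2r$. Moreover, $2N/n\le4c_0/\sqrt n$ and
\[
\frac{r\wedge n}{\log(1+r)}\cdot\frac Nn\le\frac{c_0(\delta\wedge1)^2}\Lambda .
\]
By \eqref{elem}, it follows that
\[
qN/n\le4c_0(\delta\wedge1)\le\Lambda\wedge\tfrac1{64}.
\]
So Lemma \ref{lem:rem} applies, and Lemma \ref{lem:h} applies with $4q$ in place of $q$ for every $m\le N$. The latter gives
\[
\|h\|_{L_{4q}}\lesssim\delta(1+\delta)\le\Lambda e^{2\Lambda},\qquad
\|(1+4h)^{2m}\|_{L_{4q}}\lesssim e^{Cm\Lambda}.
\]

\emph{Step 2.} Apply Lemma \ref{lem:poly} with $k=2$ to each $u_m$ in \eqref{dyadic}, and integrate along the segment from $\Sigma$ to $\tilde\Sigma$. This yields
\[
\Gamma_{p_N}\lesssim_s\sum_{m\le N}m^{2-s}\,h(1+4h)^{2m}.
\]
By Lemma \ref{lem:rem}, Step 1 and $1+\delta=e^\Lambda$,
\begin{equation}\label{sum}
\|R_{p_N}\|_{L_q}\lesssim_s\sqrt{q/n}\,\|B\|_2\sum_{m\le N}\Lambda m^{2-s}e^{C_1m\Lambda},
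\end{equation}
where $C_1$ is absolute and does not depend on $c_0$. Fix $c_0$ so that $(C_1+2)c_0\le1/4$.

\emph{Step 3.} Terms with $m\Lambda\le1$ occur only if $\Lambda\le1$. Their sum is $\lesssim_s\Lambda^{s-1}$ for $s<2$, and $\lesssim\Lambda\log(e/\Lambda)\lesssim\Lambda^{1/2}$ for $s\ge2$. The remaining terms sum to at most
\[
\Lambda^{s-1}\sum_{m\le N}(m\Lambda)^2e^{C_1m\Lambda}\lesssim\Lambda^{s-1}e^{(C_1+1)N\Lambda}.
\]
By \eqref{elem}, $n^{-1/2}=\delta r^{-1/2}\le\Lambda e^\Lambda r^{-1/2}$. Since $N\Lambda\le c_0\log(1+r)$, we get
\[
n^{-1/2}\Lambda^{s-1}e^{(C_1+1)N\Lambda}\le\Lambda^sr^{-1/2}(1+r)^{1/4}\lesssim_s\frac{\Lambda^s}{\log^s(1+r)}=\eps^s .
\]
Together with \eqref{sum}, this proves \eqref{Rbound}.

\emph{Step 4.} Write
\begin{equation}\label{decomp}
T_r-\vartheta(\Sigma)=\langle(p_N-f)(\Sigma),B\rangle+\LL_{p_N}+R_{p_N}.
\end{equation}
The first term is $\lesssim_s\|B\|_1N^{-s}\lesssim_s\|B\|_1\eps^s$ in absolute value. For $s>1$, \eqref{lin} and Lemma \ref{lem:der}(b) give
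\[
\|\LL_{p_N}-\LL_f\|_{L_q}\lesssim_s\sqrt{q/n}\,\|B\|_2\,\eps^{s-1}.
\]
Since $\eps\lesssim\delta\wedge1$, bound \eqref{linearize} follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:rate}]
If $\eps>c_0$, the error of $T_r=0$ is at most $\|B\|_1\lesssim_s\|B\|_1\eps^s$. Let $\eps\le c_0$. For $s>1$, combine \eqref{linearize} and \eqref{lin} with $q=2$. For $s\le1$, use \eqref{decomp} and \eqref{Rbound}. In this case Lemma \ref{lem:der}(c) and $N\le\sqrt n$ give
\[
\|\LL_{p_N}\|_{L_2}\lesssim_s\|B\|_2\,n^{-1/2}N^{1-s}\lesssim_s\|B\|_2\,\eps^s.\qedhere
\]
\end{proof}

\begin{remark}
The expectation $\E^*$ can be computed by simulation. If $\eps\le c_0$, then $r\le2n^2$. Lemmas \ref{lem:poly} and \ref{lem:h} then show that $\langle p_N(\tilde\Sigma),B\rangle$ has $L_2$-norm $\lesssim\|f\|_{L_\infty}\|B\|_1\sqrt n$. An average over $M$ draws of the multipliers thus adds an $L_2$-error $\lesssim\|f\|_{L_\infty}\|B\|_1\sqrt{n/M}$, so polynomially many draws suffice.
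\end{remark}

\section{Normal approximation and efficiency}

We first note that, for $s>1$,
\begin{equation}\label{equiv}
\text{\eqref{thr} holds}\iff\sqrt n\,\eps_{n,r_n}^s\to0 .
\end{equation}
Indeed, $\eps\le2\delta=o(n^{-1/(2s)})$ for $r\le n^{(1-1/s)/2}$. Between this value and $n$, we have $\eps\asymp_s\delta/\log n$. For $r\ge n$, we have $\eps\gtrsim1/\log(1+n)$.

Bounds \eqref{linearize} and \eqref{lin} already give asymptotic normality of $T_r$ whenever $\sigma_f\gtrsim\|B\|_2$ and $\sqrt n\|B\|_1\eps^s=o(\|B\|_2)$. To prove Theorem \ref{th:eff}(i), it remains to choose the parameters from the data and to control the tails.

Let $T_{r,a}$ be the estimator $T_r$ computed from the observations $X_j/\sqrt a$ and the function $f(a\,\cdot)$. For $n\ge3$, put $\hat a:=\lceil\|\hat\Sigma\|\rceil+1$, and let $\hat r$ be the smallest power of $2$ that is at least $(2\tr\hat\Sigma\vee\log n)\wedge n$. Define $\check T$ as the point nearest to $T_{\hat r,\hat a}$ in the interval
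\[
\bigl[\langle f(\hat\Sigma),B\rangle-\hat r^{2/3}n^{-1/2},\ \langle f(\hat\Sigma),B\rangle+\hat r^{2/3}n^{-1/2}\bigr].
\]

\begin{proof}[Proof of Theorem \ref{th:eff}(i)]
The constants $c,C$ below may depend on $s$, $a$ and $\|f\|_{C^s}$. All statements are uniform in $\Sigma$ and $B$ and hold for large $n$.

\emph{Step 1.} Put $\bar r=\tr\Sigma\vee\log n$. This sequence also satisfies \eqref{thr}. Consider the event
\[
\Omega=\bigl\{\|\hat\Sigma-\Sigma\|\le1,\ \tfrac12\tr\Sigma\le\tr\hat\Sigma\le2\tr\Sigma\bigr\}.
\]
By \eqref{KL} and Bernstein's inequality, $\Prob(\Omega^c)\le Ce^{-cn}$. On $\Omega$ we have $\|\Sigma\|\le\hat a\le\|\Sigma\|+3$ and $\bar r\le\hat r\le8\bar r$. So on $\Omega$ the pair $(\hat r,\hat a)$ belongs to a nonrandom set of at most $16$ pairs $(r',a')$, and $\Sigma/a'\in\G(r';1)$ for each of them. Rescaling does not change $\LL_f$.

Put $\xi_0=\sqrt n(T_{\hat r,\hat a}-\vartheta(\Sigma))$ and $\bar q=\bar r/\log(1+\bar r)$. Summing \eqref{linearize} over these pairs and using \eqref{equiv}, we get
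\begin{equation}\label{xi0}
\|(\xi_0-\sqrt n\LL_f)I_\Omega\|_{L_q}\le o(1)\sqrt q,\qquad2\le q\le\bar q .
\end{equation}
By \eqref{lin} and Markov's inequality, it follows that
\[
\Prob\{|\xi_0|>t,\ \Omega\}\le Ce^{-c(t^2\wedge\bar q)},\qquad t>0.
\]

\emph{Step 2.} Put $\xi_1=\sqrt n\langle f(\hat\Sigma)-f(\Sigma),B\rangle$. Since $s>1$, we have $f\in B^1_{\infty,1}$. Peller's theorem \cite[Lemma 3]{K21} states that such functions are Lipschitz on self-adjoint operators, so $|\xi_1|\le C\sqrt n\|\hat\Sigma-\Sigma\|$. By \eqref{KL},
\[
\Prob\{|\xi_1|>t,\ \Omega\}\le e^{-ct^2},\qquad t\ge C\sqrt{\bar r}.
\]
For $t>C\sqrt n$ the event here is empty.

\emph{Step 3.} The variable $\xi=\sqrt n(\check T-\vartheta(\Sigma))$ is the point of $[\xi_1-\hat r^{2/3},\xi_1+\hat r^{2/3}]$ nearest to $\xi_0$. Since $\bar r\to\infty$, Steps 1 and 2 show that $\Prob\{\xi\ne\xi_0\}\to0$. Thus \eqref{normal} follows from \eqref{xi0} and \eqref{lin}.

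\emph{Step 4.} We claim that $\Prob\{|\xi|>t\}\le Ce^{-ct^{4/3}}$ for all $t\ge1$. On $\Omega$, the inequality $|\xi_1|\le\bar r^{2/3}$ implies that the interval contains $0$, and hence that $|\xi|\le|\xi_0|$. So for $t\le8\bar r^{2/3}$,
\[
\Prob\{|\xi|>t,\ \Omega\}\le Ce^{-c(t^2\wedge\bar q)}+e^{-c\bar r^{4/3}}\le Ce^{-ct^{4/3}} .
\]
For $t>8\bar r^{2/3}$, the inequality $|\xi|>t$ implies $|\xi_1|>t/2$ on $\Omega$, and Step 2 applies. Finally, $|\xi|\le Cn^{2/3}$ always, and $\Prob(\Omega^c)\le Ce^{-cn}$. This proves the claim.

As $\sigma_f\ge\sigma_0$, the variables $\ell(\xi/\sigma_f)$ are uniformly integrable. Hence \eqref{loss} follows from \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hol}]
The constants here depend on $f$ and $\mathcal K$. Choose $\eta\in(0,1)$ so that $f$ is holomorphic near
\[
\mathcal K'=\{x+iy:\ {\rm dist}(x,\mathcal K)\le3\eta,\ |y|\le3\eta\}.
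\]
This set is a finite union of disjoint rectangles, and its complement is connected. Let $N=\lceil\sqrt n\rceil$. By the Bernstein--Walsh theorem \cite[Theorem 6.3.1]{Ra}, there is a polynomial $p$ of degree at most $N$ with $\sup_{\mathcal K'}|p-f|\le Ce^{-cN}$. By symmetry we may take $p$ real. Put $T=U_p$. Since $1\le r\le cn$, we may assume that $n$ is large.

The bias of $T$ is at most $C\|B\|_1e^{-cN}$. By Cauchy's formula on $\partial\mathcal K'$, the divided differences of $p-f$ on $\mathcal K\times\mathcal K$ are at most $Ce^{-cN}$. Hence $\|\LL_p-\LL_f\|_{L_2}\le C\|B\|_2e^{-cN}$.

It remains to bound $R_p$. If $h\le\eta$, the resolvents of $\Sigma$ and $\tilde\Sigma$ are bounded by $1/\eta$ on $\partial\mathcal K'$, and this contour encloses both spectra. Cauchy's formula then gives $\Gamma_p\le Ch$.

In general, $p$ is bounded on a real interval of length $6\eta$, so $\sup_{[-2,2]}|p|\le C^N$ by \eqref{BW}. Lemma \ref{lem:poly} then gives $\Gamma_p\le C^N(1+4h)^{2N}$. By \eqref{hexp}, this bound has $L_8$-norm at most $C^N$. Applying \eqref{hq} with $q$ a small multiple of $n$, we also get $\Prob\{h>\eta\}\le e^{-c'n}$ for $r\le cn$. Therefore
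\[
\|\Gamma_p\|_{L_4}\le C\delta+C^Ne^{-c'n/8}\le C'\delta .
\]
Lemma \ref{lem:rem} with $q=2$ completes the proof.
\end{proof}

\section{Lower bounds}

We begin with a single spike. Let $M,K\ge1$ be integers, and put $\kappa=\frac12(1\wedge\sqrt{M/n})$. Let $\nu_0,\nu_1$ be probability measures on $[-\kappa,\kappa]$ whose first $K$ moments agree. Draw $\theta\sim\nu_i$ and, independently, $v$ uniform on the unit sphere of $\R^M$. Let $Q_i$ be the resulting marginal law of $n$ observations from $N(0;I+\theta v\otimes v)$.

\begin{lemma}\label{lem:spike}
$\displaystyle\TV(Q_0,Q_1)^2\le\Bigl[4\Bigl(1\vee\frac M{n+2K}\Bigr)\Bigr]^{-K}$.
\end{lemma}

\begin{proof}
Let $Q=N(0;I)^{\otimes n}$, and let $\rho_A$ be the density of $N(0;I+A)^{\otimes n}$ with respect to $Q$. For $\|A\|,\|A'\|\le1/2$, Gaussian integration gives the standard identity $\int\rho_A\rho_{A'}\,dQ=\det(I-AA')^{-n/2}$. For two spikes, this equals $(1-\theta\theta'\langle v,v'\rangle^2)^{-n/2}$.

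Expand this in powers of $\theta\theta'$ and use $\E\langle v,v'\rangle^{2k}=\prod_{l<k}\frac{1+2l}{M+2l}$. Since $\prod_{l<k}(1+2l)\le2^kk!$, we obtain
\[
\int\Bigl(\frac{dQ_1}{dQ}-\frac{dQ_0}{dQ}\Bigr)^2dQ
\le\sum_{k\ge1}\Bigl(\int\theta^kd(\nu_1-\nu_0)\Bigr)^2\prod_{l<k}\frac{n+2l}{M+2l}
\le4\sum_{k>K}\kappa^{2k}\prod_{l<k}\frac{n+2l}{M+2l}.
\]
If $M\le n$, the product is at most $(n/M)^k$, so the $k$-th term of the last sum is at most $4^{-k}$. If $M>n$, then $\kappa=1/2$, all factors of the product are less than $1$, and the first $K$ of them are at most $(n+2K)/M$. In both cases the claim follows, since the left side of the display is at least $4\TV(Q_0,Q_1)^2$.
\end{proof}

The next construction places spikes on half of a subspace. The other half is left free, so that each eigenvector remains random even when all the others are revealed.

\begin{proposition}\label{prop:low}
Let $f=f_s$, and let $L\subset\HH$ have finite dimension $D\ge D_0$, where $D_0$ is an absolute constant. Let $\Sigma'$ be a covariance on $L^\perp$ with $\|\Sigma'\|\le1$, and suppose that $\tr(P_LB)\ge\|B\|_1/6>0$. Then there are numbers $\mu_0<\mu_1$ and priors $\Pi_0,\Pi_1$ on covariances $\Sigma_L\oplus\Sigma'$, with the spectrum of $\Sigma_L$ in $[1/4,3/4]$, such that
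\[
\Delta:=\mu_1-\mu_0\gtrsim_s\|B\|_1\eps_{n,D}^s,\qquad
\Pi_i\{|\vartheta(\Sigma)-\mu_i|>\Delta/4\}\lesssim_s\frac{\log^{2s}D}D,
\]
and the marginal laws $P_0,P_1$ of the sample satisfy $\TV(P_0,P_1)\le D^{-1/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the priors.} Put
\[
J=\lfloor D/2\rfloor,\qquad M=D-J+1,\qquad K=\Bigl\lceil\frac{12\log D}{\log(2+D/n)}\Bigr\rceil,
\]
and take $\kappa$ as above. Then $M\ge D/2$, $6\le K\lesssim\log D$ and $\kappa/K\asymp\eps_{n,D}$.

Let $F(\theta)=(\theta/2)_+^s$. By the duality between best approximation and moment matching \cite{LNS,CL}, there are probability measures $\nu_0,\nu_1$ on $[-\kappa,\kappa]$ with equal first $K$ moments such that
\[
\int F\,d(\nu_1-\nu_0)=2E_K(F;[-\kappa,\kappa])\gtrsim_s(\kappa/K)^s .
\]
The last bound is Lemma \ref{lem:xplus}. Under $\Pi_i$, let
\[
\Sigma_L=\frac12\Bigl(I_L+\sum_{j=1}^J\theta_j\,v_j\otimes v_j\Bigr),
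\]
where the $\theta_j$ are i.i.d.\ with law $\nu_i$, and $(v_1,\dots,v_J)$ is an independent, uniformly distributed orthonormal frame in $L$.

\emph{Step 2: the mixtures are close.} Let $P^{(l)}$ be the law of the sample when $\theta_1,\dots,\theta_l$ are drawn from $\nu_1$ and the other $\theta_j$ from $\nu_0$. Condition on all $(\theta_j,v_j)$ with $j\ne l$. Their law is the same under $P^{(l-1)}$ and $P^{(l)}$.

Let $V$ be the orthogonal complement of these $v_j$ in $L$. It has dimension $M$, and $v_l$ is uniform on its unit sphere. The subspace $V$ reduces $\Sigma$. The restriction of $\Sigma$ to $V^\perp$ is fixed by the conditioning, and its restriction to $V$ is $\frac12(I_V+\theta_lv_l\otimes v_l)$. So, up to scaling, the two conditional laws are the products of a common factor with $Q_0$ and with $Q_1$. By convexity and the triangle inequality,
\[
\TV(P_0,P_1)\le J\,\TV(Q_0,Q_1).
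\]
Let $W=4(1\vee M/(n+2K))$. If $n\ge K$, then $W\ge4(1\vee D/(6n))\ge(2+D/n)^{1/2}$, so $W^K\ge D^6$. If $n<K$, then $W\ge D/(6K)\ge\sqrt D$ for $D\ge D_0$, so $W^K\ge D^3$. Lemma \ref{lem:spike} now gives $\TV(P_0,P_1)\le JD^{-3/2}\le D^{-1/2}$.

\emph{Step 3: the functional is separated.} We have
\[
\vartheta(\Sigma)=\vartheta_0+\sum_{j\le J}F(\theta_j)\langle Bv_j,v_j\rangle ,
\]
where $\vartheta_0$ is not random. Let $\mu_i$ be the mean of $\vartheta(\Sigma)$ under $\Pi_i$. Then
\[
\Delta=\frac JD\tr(P_LB)\int F\,d(\nu_1-\nu_0)\gtrsim_s\|B\|_1(\kappa/K)^s .
\]
For a unit vector $u\in L$, put $w_j=\langle v_j,u\rangle^2$. Then $\E w_j^2\le3/D^2$. The sum $\sum_{j\le J}w_j$ has a beta distribution with variance at most $1/(2D)$. Conditioning on the frame, we get
\[
{\rm Var}\Bigl(\sum_jF(\theta_j)w_j\Bigr)\le\kappa^{2s}\Bigl(\frac{3J}{D^2}+\frac1{2D}\Bigr)\le\frac{2\kappa^{2s}}D .
\]
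By the spectral decomposition of $P_LBP_L$ and the triangle inequality, the standard deviation of $\vartheta(\Sigma)$ is at most $\|B\|_1\kappa^s\sqrt{2/D}$. Chebyshev's inequality gives $\Pi_i\{|\vartheta(\Sigma)-\mu_i|>\Delta/4\}\lesssim_sK^{2s}/D$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:rate}]
Let $f=f_s$, $B\ne0$ and $d=\lfloor r\rfloor$. Let $L_0$ be a $d$-dimensional subspace containing the range of $B$, and let $b_1,\dots,b_d$ be the eigenvalues of $B$ on $L_0$.

We use Le Cam's two-point bound twice. Suppose that two commuting covariances on $L_0$ have eigenvalue ratios $1+x_j$ with $|x_j|\le1/2$. The Kullback--Leibler divergence between the laws of the samples is then at most $\frac n2\sum_jx_j^2$. If this is at most $1/2$, the minimax error is $\gtrsim$ the difference between the two values of $\vartheta$.

\emph{The term $\|B\|_2/\sqrt n$.} Compare $\frac34P_{L_0}$ with $\frac34P_{L_0}+B/(8\sqrt n\|B\|_2)$. The divergence is at most $1/72$. Since $f_s'\gtrsim_s1$ on $[5/8,7/8]$, the values of $\vartheta$ differ by $\gtrsim_s\|B\|_2/\sqrt n$.

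\emph{The term $\|B\|_1\eps^s$ for $d\le d_0(s)$.} Let $v$ be a unit eigenvector of $B$ with $|\langle Bv,v\rangle|=\|B\|$. Compare $\frac12P_{L_0}$ with $\frac12P_{L_0}+v\otimes v/(8\sqrt n)$. The divergence is at most $1/32$. The values of $\vartheta$ differ by $\|B\|(8\sqrt n)^{-s}\gtrsim_s\|B\|_1\eps^s$.

\emph{The term $\|B\|_1\eps^s$ for $d>d_0(s)$.} Let $I_0$ consist of $\lceil d/2\rceil$ indices with the smallest $|b_j|$. Split the other indices into $I_+$ and $I_-$ according to the sign of $b_j$. The sums of $b_j$ over $I_0\cup I_+$ and over $I_0\cup I_-$ differ by at least $\|B\|_1/3$. So one of these index sets spans a subspace $L$ of dimension $D\in[d/2,d]$ with $|\tr(P_LB)|\ge\|B\|_1/6$. Changing the sign of $B$ if necessary, we may apply Proposition \ref{prop:low} with $\Sigma'=\frac12P_{L_0\ominus L}$. Note that $\eps_{n,D}\asymp\eps_{n,r}$.

Choose $d_0(s)$ so large that $\TV(P_0,P_1)\le1/4$ and the prior probabilities in the proposition are at most $1/8$. For an estimator $T$, let $A=\{T>(\mu_0+\mu_1)/2\}$. Then
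\[
\frac34\le P_0(A)+P_1(A^c)\le2\sup_\Sigma\Prob_\Sigma\{|T-\vartheta(\Sigma)|\ge\Delta/4\}+\frac14,
\]
where the supremum is over the supports of the priors. The maximal $L_2$-error of $T$ is therefore at least $\Delta/8\gtrsim_s\|B\|_1\eps_{n,r}^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eff}(ii)]
By \eqref{equiv}, we may pass to a subsequence along which $\sqrt n\,\eps_{n,r_n}^s$ is bounded away from zero. Then $r_n\to\infty$, because $s>1$ and $\eps\le2\delta$.

Take a subspace $L$ of dimension $\lfloor r_n\rfloor-1$ and unit vectors $u\in L$ and $e\perp L$. Apply Proposition \ref{prop:low} with
\[
B=\tfrac12(u\otimes u+e\otimes e),\qquad\Sigma'=\tfrac34\,e\otimes e .
\]
Then $\sqrt n\Delta\ge c>0$. Every $\Sigma$ in the supports of the priors belongs to $\G(r_n;1)$. Looking at the $(e,e)$ entry of $Df_s(\Sigma;B)$, we see that
\[
\sigma_0:=\tfrac38f_s'(3/4)\le\sigma_{f_s}(\Sigma;B)\le\sigma_1:=\sqrt2\sup_{[0,1]}|f_s'| .
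\]
Suppose that an estimator $T$ satisfies \eqref{normal} uniformly, and let $A=\{T\le\mu_1-\Delta/4\}$. Under $\Pi_1$, we have $\vartheta(\Sigma)\ge\mu_1-\Delta/4$ with probability tending to $1$. Hence $P_1(A)\le\frac12+o(1)$. Under $\Pi_0$, we have $\vartheta(\Sigma)+\Delta/2\le\mu_1-\Delta/4$ with probability tending to $1$. Hence $P_0(A)\ge\Phi(c/(2\sigma_1))-o(1)$. These two bounds contradict $\TV(P_0,P_1)\to0$.
\end{proof}

\end{document}
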